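\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[2]{\medskip\noindent\underline{Claim #1}: {\it #2}\medskip}

\title[Non-Lefschetz loci of complete intersections]{Bounding the non-Lefschetz loci of complete intersections independently of the number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an artinian complete intersection of $n+1$ forms of degree $d\ge2$ in characteristic zero. Boij, Migliore, Mir\'o-Roig and Nagel showed that a general linear form is injective from $[A]_{t-1}$ to $[A]_t$ for $t\le\frac{3d-1}2$. We prove that, for every $t$ and every $n$, the linear forms that are not injective form a projective variety of dimension at most $\frac{15(t-1)}{2(d-1)}-1$. This is optimal up to the constant. For $t\le\frac{3d-1}2$ we find the optimal bound, which is at most two. The Weak Lefschetz Property follows in all degrees $t<1+\frac2{15}(n+1)(d-1)$, and we also prove it for $t\le\frac{5d}3-1$ whenever $n\ge4$. We apply the results to hyperplane sections of smooth hypersurfaces.
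\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, let $R=k[x_0,\dots,x_n]$ with $n\ge1$, and let $A=R/I$, where $I=(f_0,\dots,f_n)$ is generated by a regular sequence of forms. A conjecture going back to Reid, Roberts and Roitman \cite{RRR} predicts that $A$ has the \emph{Weak Lefschetz Property (WLP)}: for a general linear form $\ell$, every map $\times\ell\colon[A]_{t-1}\to[A]_t$ has maximal rank. It is known for general complete intersections \cite{S,W,RRR} and in three variables \cite{HMNW}.

Throughout, all the $f_i$ have the same degree $d\ge2$, so the socle degree of $A$ is $s=(n+1)(d-1)$. We say that the WLP holds \emph{in degree $t$} if the above map is injective for general $\ell$. The conjecture asks for this whenever $t-1<s/2$. Alzati and Re \cite{AR} proved it for $t=d$, and Beorchia and Mir\'o-Roig \cite{BMR} for $t<d+\lceil d/n\rceil$. Our starting point is the following result of Boij, Migliore, Mir\'o-Roig and Nagel, who had earlier treated $n=3$ in \cite{BMMN2}.

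\begin{theorem}[\cite{BMMN3}]\label{old}
If $n\ge4$, then $A$ has the WLP in all degrees $t\le\frac{3d-1}2$.
\end{theorem}

We study how many linear forms can fail. Put
\[
\cL_t=\cL_t(A)=\{[\ell]\in\PP([R]_1)\ :\ \times\ell\colon[A]_{t-1}\to[A]_t\text{ is not injective}\}.
\]
For $t-1<s/2$ these are the non-Lefschetz loci of \cite{BMMN1}. The WLP in degree $t$ says only that $\dim\cL_t<n$. Our main result is a bound that holds in every degree and does not involve $n$.

\begin{theorem}\label{main}
For every $t\ge1$ we have
\[
\dim\cL_t\ \le\ \frac{15}{2}\cdot\frac{t-1}{d-1}-1 .
\]
In particular, $A$ has the WLP in all degrees $t<1+\frac2{15}(n+1)(d-1)$.
\end{theorem}

Thus any irreducible family of linear forms whose dimension exceeds the bound contains an injective member, however special the family is. The constant $\frac{15}2$ cannot be replaced by anything smaller than $2$ (Example~\ref{monomial}). The inequality with the constant $2$ would imply the conjecture for all equigenerated complete intersections. We do not prove that inequality in general, but we do prove it in all the degrees covered by Theorem~\ref{old}.

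\begin{theorem}\label{sharp}
If $t\le\frac{3d-2}2$, then $\dim\cL_t\le1$. If $t=\frac{3d-1}2$, then $\dim\cL_t\le2$. For $n\ge2$ and $t\ge d$, both bounds are attained by $I=(x_0^d,\dots,x_n^d)$.
\end{theorem}

The WLP range in Theorem~\ref{main} is of interest when $n$ is large. A second estimate from the same construction improves the coefficient $\frac32$ of Theorem~\ref{old} for every $n\ge4$.

\begin{theorem}\label{small}
Put $c_5=\frac53$, $c_6=1.82$, $c_7=1.92$ and $c_8=1.97$. If $5\le r\le8$ and $t\le c_rd-1$, then $\dim\cL_t\le r-2$. In particular, $A$ has the WLP in these degrees whenever $n+1\ge r$.
\end{theorem}

The full estimate is Proposition~\ref{count}. In the example $d=20$, $n=10$ considered in \cite{BMMN3}, it gives the WLP for $t\le54$, where Theorem~\ref{old} gives $t\le29$. For $d=20$ and $n=100$, Theorem~\ref{main} gives $t\le256$.

The proofs begin by differentiating a relation $\ell Q=0$ along an $r$-dimensional family of linear forms, as in \cite{AR}. The derivatives of $Q$ generate a filtered ideal, and we compare its growth with its length. To remove $n$ from this comparison we pass to a subquotient of length $d^r$, which exists after extending scalars to a division algebra. For this we rely on the commuting-form theorem from OpenAI's recent preprint on the Eisenbud--Green--Harris conjecture \cite{OAI}, recalled as Theorem~\ref{forms}. We need those forms to be transversal to the given family, and we show in Proposition~\ref{adapted} how to arrange this. Theorem~\ref{sharp} does not depend on \cite{OAI}, and its proof gives a short new proof of Theorem~\ref{old}.

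In \cite{BMMN3}, Theorem~\ref{old} is combined with a criterion of Beauville \cite{Be1,Be2} to show that the hyperplane sections of a smooth hypersurface of degree at least $4$ have maximal variation. In Section~\ref{appl} we bound the set where the variation drops. For degree at least $5$ it has dimension at most one, in every $\PP^n$. We also obtain a bound for cubics.

\section{Background}

The locus $\cL_t$ is defined by minors of a matrix of linear forms, so its dimension does not change under field extension. The $f_i$ are defined over a finitely generated subfield of $k$, which embeds in $\CC$. We therefore assume that $k=\CC$. We set $\dim\emptyset=-1$.

We write $\eps_i$ for the unit vectors of $\NN^r$ and $|\alpha|=\sum\alpha_i$. Let $B_r=\{0,\dots,d-1\}^r$, and let $h_r(j)$ be the number of $\alpha\in B_r$ with $|\alpha|=j$. The function $h_r$ is symmetric about $r(d-1)/2$. For $r\ge2$ it is strictly increasing on the integers $0\le j\le r(d-1)/2$ (see \cite{RRR}). An \emph{order ideal} is a subset of $\NN^r$ closed under decreasing coordinates. An \emph{upper set} of $B_r$ is a subset closed under increasing coordinates within $B_r$.

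\begin{example}\label{monomial}
Let $I=(x_0^d,\dots,x_n^d)$ and $t\ge d$. Put $r=\lfloor 2(t-1)/(d-1)\rfloor$ and assume $r\le n+1$. For $e=\lceil r(d-1)/2\rceil$ we have $h_r(e)>h_r(e+1)$. So every linear form in $x_0,\dots,x_{r-1}$ kills a nonzero element of $[A]_e$. Since $e\le t-1\le s$ and the socle of $A$ lies in degree $s$, this element has a nonzero multiple of degree $t-1$. Hence
\[
\dim\cL_t\ge\Big\lfloor 2\cdot\frac{t-1}{d-1}\Big\rfloor-1 .
\]
\end{example}

All division algebras below are finite-dimensional over their centers. In a polynomial ring $\Delta[w]$ over a division algebra the variables are central and $\Delta$ has degree zero. Bases and dimensions refer to the structure of left $\Delta$-vector space.

\begin{theorem}[\cite{OAI}, Theorem 1.1]\label{forms}
Let $F_1,\dots,F_m$ be a regular sequence of forms of degree $d\ge2$ in $\CC[w_1,\dots,w_m]$. There exist a field $K\supseteq\CC$, a central division $K$-algebra $\Delta$, pairwise commuting linear forms $T_1,\dots,T_m\in\Delta[w]$, and scalars $b_{il}\in K$ for $l\le i$, with $b_{ii}\ne0$, such that
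\[
T_i^d-\sum_{l\le i}b_{il}F_l\ \in\ \sum_{j>i}\Delta[w]\,T_j\qquad(1\le i\le m).
\]
\end{theorem}

The theorem in \cite{OAI} allows unequal degrees. There the coefficient of $F_l$ is a homogeneous element of a commutative graded $K$-algebra generated by linear forms. For equal degrees it has degree zero, so it lies in $K$.

\begin{remark}\label{leading}
We use two observations from \cite[Section 2]{OAI}. Let $S=\Delta[x_0,\dots,x_n]$.

(a) If commuting linear forms $v_1,\dots,v_{n+1}$ are a basis of $[S]_1$, then the monomials in the $v_i$ are a basis of $S$. Indeed, they span because $[S]_j=\sum_i[S]_{j-1}v_i$, and there is the right number of them in each degree.

(b) Given a totally ordered basis of monomials of a finite-dimensional $\Delta$-space, the \emph{leading exponent} of a nonzero element is the least exponent occurring in it. By Gaussian elimination, the dimension of a subspace is the number of leading exponents of its elements.
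\end{remark}

We also use the Shannon entropy $H$, with natural logarithms. For a random variable $X=(X_1,\dots,X_m)$ with finitely many values, and positive weights $p$ of total mass at most one on these values, we have
\begin{equation}\label{entropy}
\sum_iH(X_i\mid X_j,\ j\ne i)\ \le\ H(X)\ \le\ -\mathbb E\log p(X).
\end{equation}
The first inequality follows from the chain rule, and the second is Gibbs' inequality \cite[Chapter 2]{CT}.

Fix $0<q<1$ and put $\theta=-\log q$. For $1\le L\le\infty$ let $Z_L=\sum_{0\le j<L}q^j$. Let $m_L$ and $H_L$ be the mean and the entropy of the distribution $q^j/Z_L$ on $\{0\le j<L\}$. Thus $H_L=\log Z_L+\theta m_L$.

\begin{lemma}\label{ratio}
The ratio $H_L/m_L$ is nonincreasing for $2\le L\le\infty$.
\end{lemma}

\begin{proof}
Put $\varphi(x)=(1+x)\log(1+x)-x\log x$ and $s_j=c(q^{-j}-1)$, where $c=1/(1-q)$. Separating the value $j$ from the smaller values gives $Z_{j+1}H_{j+1}=Z_jH_j+q^j\varphi(s_j)$. Hence
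\[
\frac{H_L}{m_L}=\frac{\sum_{1\le j<L}q^j\varphi(s_j)}{\sum_{1\le j<L}q^jj},
\]
and it suffices to see that $\varphi(s_j)/j$ is nonincreasing. As a function of a real variable $j\ge0$, $\varphi(s_j)$ vanishes at $0$ and has derivative
\[
\theta(s_j+c)\log(1+1/s_j)=\theta\int_0^1\frac{s_j+c}{s_j+v}\,dv .
\]
This decreases with $j$ because $c>1$. So $\varphi(s_j)$ is concave, and the assertion follows.
\end{proof}

\begin{lemma}\label{numbers}
For $q=\frac d{d+2}$ we have $m_d\ge\frac{d-1}3$ and $\frac{H_d}{m_d}\le\frac32\cdot\frac{H_\infty}{m_\infty}$.
\end{lemma}

\begin{proof}
Here $m_\infty=d/2$ and $m_d=d/2-d/(q^{-d}-1)$. The first inequality follows from
\[
q^{-d}-1\ \ge\ \sum_{i=1}^4\binom di\Big(\frac2d\Big)^i=\frac{6d}{d+2}+\frac{2(d-1)(d-2)^2}{d^3(d+2)}\ \ge\ \frac{6d}{d+2}.
\]
Since $H_d\le\log d$, the second follows once we know that $H_\infty-\log d\ge\frac{\log d}{d-1}$. We have
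\[
H_\infty-\log d=\Big(1+\frac d2\Big)\log\Big(1+\frac2d\Big)-\log2 ,
\]
which gives equality for $d=2$. Using $\log(1+x)\ge\frac{2x}{2+x}$, the right side exceeds $0.3+\frac1{d+1}$. This is at least $\frac{\log d}{d-1}$ for $3\le d\le7$ by inspection, and $\frac{\log d}{d-1}<0.3$ for $d\ge8$.
\end{proof}

\section{The basic construction}

Theorem~\ref{forms} says nothing about the position of the commuting forms relative to given linear forms. We gain this control by applying it to an auxiliary complete intersection in $(n+1)^2$ variables and restricting to a Segre variety.

\begin{proposition}\label{adapted}
Let $z_1,\dots,z_r\in[R]_1$ be linearly independent. There exist a field $K\supseteq\CC$, a central division $K$-algebra $\Delta$, commuting linear forms $u_1,\dots,u_{n+1}$ in $S=\Delta[x_0,\dots,x_n]$, and forms $g_1,\dots,g_{n+1}\in K\otimes[I]_d$ such that:
\begin{itemize}
\item[(a)] $u_i^d-g_i\in\sum_{j>i}Su_j$ for all $i$;
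\item[(b)] $u_1,\dots,u_{n+1}$ is a basis of $[S]_1$;
\item[(c)] $z_1,\dots,z_r,u_{r+1},\dots,u_{n+1}$ is a basis of $[S]_1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Lambda=V(z_1,\dots,z_r)\subset\PP^n$, and let $\pi\colon\PP^n\to\PP^n$ be the finite morphism given by the $f_i$. Put $P=\CC[w_{ij}:0\le i,j\le n]$, and define $\phi\colon P\to\CC[\lambda_0,\dots,\lambda_n,x_0,\dots,x_n]$ by $\phi(w_{ij})=\lambda_ix_j$. Consider the subspaces $E_1\subseteq E_2\subseteq E_3$ of $[P]_d$ given by
\begin{align*}
E_3&=\{F:\phi(F)\in\CC[\lambda]_d\otimes[I]_d\},\\
E_2&=\{F\in E_3:\phi(F)\text{ vanishes on the diagonal of }\Lambda\times\Lambda\},\\
E_1&=\{F\in E_3:\phi(F)\text{ vanishes on the diagonal of }\PP^n\times\PP^n\}.
\end{align*}
They contain $[\ker\phi]_d$, and $\ker\phi$ is generated by quadrics. So their zero loci lie on the Segre variety $\PP^n\times\PP^n\subset\PP^{n^2+2n}$.

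The space $\phi(E_1)$ contains all $f_i(\lambda)f_j(x)-f_j(\lambda)f_i(x)$. Hence $V(E_1)\subseteq\{\pi(\lambda)=\pi(x)\}$, which has dimension $n$. The space $\phi(E_2)$ also contains all $z_i(\lambda)^df_j(x)$, so $\dim V(E_2)\le n-r$. Finally $V(E_3)=\emptyset$. Put $c=n^2+n$. By prime avoidance there is a regular sequence $F_1,\dots,F_{c+n+1}$ in $P$ whose first $c$ members lie in $E_1$, whose next $r$ lie in $E_2$, and whose last $n+1-r$ lie in $E_3$.

Theorem~\ref{forms} applied to this sequence gives $K_1$, $\Delta_1$, $T_i$ and $b_{il}$. Put $K=K_1(\lambda_0,\dots,\lambda_n)$ and $\Delta=\Delta_1\otimes_{K_1}K$. This is a division algebra because $\Delta_1[\lambda]$ is a domain. Extend $\phi$ to a ring homomorphism $\Delta_1[w]\to S$, and set
\[
u_i=\phi(T_{c+i}),\qquad g_i=\sum_{l\le c+i}b_{c+i,l}\,\phi(F_l).
\]
The $u_i$ commute, and (a) holds.

View the $g_i$ as forms on $\PP^n\times\PP^n$ over $\overline{K_1}$. At a point of the diagonal, $F_1,\dots,F_c$ vanish. If $g_1,\dots,g_{n+1}$ vanished there too, then by triangularity all the $F_l$ would vanish, which is impossible. So $V(g_1,\dots,g_{n+1})$ misses the diagonal. In the same way, $V(g_{r+1},\dots,g_{n+1})$ misses the diagonal of $\Lambda\times\Lambda$.

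A closed subset of $\PP^m\times\PP^m$ that misses the diagonal has dimension less than $m$, since the diagonal has positive intersection number with every $m$-dimensional subvariety. Such a subset does not map onto the first factor. Hence for some value of $\lambda$ the forms $g_1,\dots,g_{n+1}$ have no common zero in $\PP^n$. Likewise, for some value of $\lambda$ the forms $g_{r+1},\dots,g_{n+1}$ have no common zero in $\Lambda$ (this is vacuous if $r=n+1$). Both conditions are open in $\lambda$, so they hold at the generic point. That is, the ideals
\[
(g_1,\dots,g_{n+1})\qquad\text{and}\qquad(z_1,\dots,z_r,g_{r+1},\dots,g_{n+1})
\]
of $K[x]$ are artinian.

Let $v_1,\dots,v_{n+1}$ be the list in (b) or in (c). By (a), the left ideal $\sum Sv_i$ contains the corresponding artinian ideal, so $S/\sum Sv_i$ is finite-dimensional. Now $S$ is a finitely generated graded right module, of Krull dimension $n+1$, over its commutative subalgebra $K[x,u]$. If the $v_i$ were linearly dependent, one of them could be omitted from $\sum Sv_i$, and the quotient would have positive Krull dimension. This proves (b) and (c).
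\end{proof}

The next proposition turns a family of non-injective linear forms into combinatorial data in which $n$ no longer appears.

\begin{proposition}\label{model}
Suppose that $\dim\cL_t\ge r-1\ge0$. Then there exist an integer $0\le e\le t-1$, a finite nonempty order ideal $\Omega\subset B_r\times\NN^r$, and upper sets $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ of $B_r$ with the following properties. Let $\omega(a,b)$ be the number of $(\alpha,\beta)\in\Omega$ with $|\alpha|=a$ and $|\beta|=b$. Then:
\begin{itemize}
\item[(a)] $\omega(a,b)\le\omega(b,a)$ whenever $a\ge b$;
\item[(b)] $\#\{\alpha\in\Sigma_b:|\alpha|=e+a\}=\sum_{b'\le b}\omega(a,b')$ for all $a\in\mathbb Z$ and $b\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose an irreducible $r$-dimensional subvariety $Y$ of the affine cone over $\cL_t$. Near a general point, $Y$ is smooth and the kernels of the multiplication maps form a nonzero vector bundle. In formal coordinates $y_1,\dots,y_r$ at such a point we obtain
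\[
\ell\in\CC[[y]]\otimes[R]_1,\qquad 0\ne Q\in\CC[[y]]\otimes[A]_{t-1},\qquad \ell Q=0 .
\]
Write $\partial_i=\partial/\partial y_i$ and $z_i=\partial_i\ell$. The forms $z_i(0)$ are linearly independent. Apply Proposition~\ref{adapted} to them, obtaining $K_0$, $\Delta_0$, $u_i$ and $g_i$.

Let $K$ be the fraction field of $K_0[[y]]$. Then $\Delta=\Delta_0\otimes_{K_0}K$ is a division algebra, because $\Delta_0[[y]]$ is a domain. Put $S=\Delta[x]$ and $\bA=S/IS=\Delta\otimes_\CC A$. The $\partial_i$ act on these rings as derivations that kill $\Delta_0$, the $x_j$ and the $u_j$. By Nakayama's lemma, $z_1,\dots,z_r,u_{r+1},\dots,u_{n+1}$ is a basis of $[S]_1$. The $z_i$ are central. By Remark~\ref{leading}(a), the module
\[
U=S\Big/\sum_{j>r}Su_j
\]
therefore has the two bases $\{u^\alpha\}$ and $\{z^\alpha\}$, indexed by $\alpha\in\NN^r$.

Order exponents lexicographically, comparing the last coordinate first.

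\claim{1}{The monomials $u^\alpha$ with $\alpha\in B_{n+1}$ form a basis of $\bA$. Every other monomial in the $u_i$ is a combination of larger basis monomials of the same degree.}

By Proposition~\ref{adapted}(a), the element $g_iu^\alpha\in IS$ has leading exponent $d\eps_i+\alpha$. So a monomial with exponent outside $B_{n+1}$ can be rewritten in $\bA$ in terms of larger monomials of the same degree. This process terminates. The remaining $d^{n+1}$ monomials span $\bA$, which has dimension $d^{n+1}$. This proves Claim 1.

\medskip
Call the last $n+1-r$ coordinates of an exponent its \emph{tail}. Let $\gamma$ be the least tail occurring in the expansion of $Q$ in this basis. Let $\bA^{\ge}$ and $\bA^{>}$ be the spans of the monomials with tail $\ge\gamma$ and $>\gamma$, respectively. Each is a sum of left ideals generated by monomials in $u_{r+1},\dots,u_{n+1}$. Each is also stable under the $\partial_i$ and under right multiplication by the $u_j$. Put
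\[
M=\bA^{\ge}/\bA^{>}.
\]
Then $Mu_j=0$ for $j>r$. By Claim 1, the monomials with exponents $(\alpha,\gamma)$, $\alpha\in B_r$, form a basis of $M$. We label them by $\alpha$ and give them degree $|\alpha|$. The class of $Q$ in $M$ is nonzero, of degree $e=t-1-|\gamma|$.

For $\beta\in\NN^r$ let $Q_\beta\in M$ be the class of $\partial^\beta Q\in\bA^{\ge}$. Define
\[
J_b=\sum_{|\beta|\le b}SQ_\beta\subseteq M,
\]
with $J_b=0$ for $b<0$. Since $\partial^\beta Q$ is central in $\bA$, we have
\begin{equation}\label{central}
(\nu Q_\beta)u_j=(\nu u_j)Q_\beta\qquad(\nu\in S).
\end{equation}
In particular $J_bu_j\subseteq J_b$. Let $\Sigma_b\subseteq B_r$ be the set of leading exponents of the nonzero homogeneous elements of $J_b$. By Claim 1, right multiplication by $u_i$ changes a leading exponent $\alpha$ into $\alpha+\eps_i$ whenever the latter lies in $B_r$. So $\Sigma_b$ is an upper set.

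By \eqref{central}, $\nu Q_\beta$ depends only on the class of $\nu$ in $U$. With new central variables $D_1,\dots,D_r$ we get a $\Delta$-linear surjection
\[
\Psi\colon U[D_1,\dots,D_r]\longrightarrow G=\bigoplus_{b\ge0}J_b/J_{b-1},\qquad \nu D^\beta\longmapsto\nu Q_\beta \bmod J_{|\beta|-1}.
\]
It is bigraded if we put $G_{a,b}=[J_b/J_{b-1}]_{e+a}$.

\claim{2}{The kernel of $\Psi$ is stable under right multiplication by the $u_i$, under multiplication by the $D_i$, and under the operator $\delta=\sum_iz_i\,\partial/\partial D_i$.}

The first assertion follows from \eqref{central}. Suppose that $\sum_{|\beta|=b}\nu_\beta Q_\beta\in J_{b-1}$, with $\nu_\beta\in S$, and apply $\partial_i$. Since $\partial_iJ_{b-1}\subseteq J_b$ and $(\partial_i\nu_\beta)Q_\beta\in J_b$, we get $\sum\nu_\beta Q_{\beta+\eps_i}\in J_b$. This is the second assertion.

For the third, Leibniz's rule applied to $\ell Q=0$ gives
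\[
\ell Q_\beta\equiv-\sum_i\beta_iz_iQ_{\beta-\eps_i}\pmod{J_{|\beta|-2}}.
\]
Hence $\ell J_b\subseteq J_{b-1}$ for all $b$, so $\ell$ induces maps $G_{a,b}\to G_{a+1,b-1}$. The same congruence shows that $\Psi\delta=-\ell\Psi$. This proves Claim 2.

\medskip
Order the basis $u^\alpha D^\beta$ of $U[D]$ lexicographically, first by $\beta$ and then by $\alpha$. Let $\Omega$ be the set of exponents that are not leading exponents of bihomogeneous elements of $\ker\Psi$. By Claim 2 it is an order ideal, and $\omega(a,b)=\dim G_{a,b}$. It is finite because $M$ is finite-dimensional, and nonempty because $Q_0\ne0$. For $i\le r$, the class of $g_i$ lies in $\ker\Psi$ and has leading exponent $(d\eps_i,0)$. So $\Omega\subset B_r\times\NN^r$. Both sides of (b) are equal to $\dim[J_b]_{e+a}$.

For (a), use the other basis of $U$ to identify $U[D]$ with $\Delta\otimes_KK[z,D]$. The operators $\delta$ and $\sum_iD_i\,\partial/\partial z_i$ define an action of $\mathfrak{sl}_2$ on the forms of each total degree, in which bidegree $(a,b)$ has weight $a-b$. So for $a\ge b$ the operator $\delta^{a-b}$ maps bidegree $(b,a)$ onto bidegree $(a,b)$. By Claim 2 it induces a surjection $G_{b,a}\to G_{a,b}$.
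\end{proof}

\section{Main Theorem}

We first prove Theorem~\ref{main}. Part (b) of Proposition~\ref{model} forces the first $r$ coordinates of a typical point of $\Omega$ to be large when $e$ is small. Part (a) then forces the same for the last $r$ coordinates. An order ideal with at most $d^r$ points cannot do both. The last step is modelled on the entropy proof of the edge-isoperimetric inequality for the cube.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\cL_t\ne\emptyset$. Put $r=\dim\cL_t+1$, and take $e$, $\Omega$ and $\Sigma_b$ from Proposition~\ref{model}. It suffices to show that $e\ge\frac2{15}r(d-1)$.

Let $q=d/(d+2)$. Let $X=(\alpha,\beta)$ be a random point of $\Omega$, chosen with probability proportional to $q^{|\alpha|+|\beta|}$. Write
\[
\bar a=\mathbb E|\alpha|,\qquad \bar b=\mathbb E|\beta|,\qquad \kappa=H_d/m_d,\qquad \kappa'=H_\infty/m_\infty .
\]

\claim{1}{We have $\bar b\ge\bar a\ge rm_d-e$.}

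Up to a positive factor, $\bar b-\bar a$ equals $\sum_{a>b}(a-b)\big(\omega(b,a)-\omega(a,b)\big)q^{a+b}$. This is nonnegative by Proposition~\ref{model}(a). By Proposition~\ref{model}(b),
\[
\sum_{a,b}\omega(a,b)\,q^{a+b}(e+a-rm_d)=(1-q)\sum_{b\ge0}q^{b-e}\sum_{i=1}^r\sum_{\alpha\in\Sigma_b}q^{|\alpha|}(\alpha_i-m_d).
\]
When the other coordinates of $\alpha\in\Sigma_b$ are fixed, $\alpha_i$ runs through a final segment of $\{0,\dots,d-1\}$. The mean of such a segment for the weights $q^j$ is at least $m_d$. So each innermost sum is nonnegative, and Claim 1 follows.

\claim{2}{We have $H(X)\ge\kappa\bar a+\kappa'\bar b$.}

Fix all coordinates of $X$ but one. Since $\Omega$ is an order ideal, the remaining coordinate has the distribution $q^j/Z_L$ on $\{0,\dots,L-1\}$ for some $L\ge1$. For a coordinate of $\alpha$ we have $L\le d$, so $H_L\ge\kappa m_L$ by Lemma~\ref{ratio}. For a coordinate of $\beta$ the same lemma gives $H_L\ge\kappa'm_L$. (Both are trivial for $L=1$.) Now take expectations, sum over the coordinates, and use the first inequality in \eqref{entropy}.

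\claim{3}{We have $H(X)\le(\kappa-\theta)rm_d+\theta(e+\bar a)$.}

Proposition~\ref{model}(b) with $b$ large gives an injection $\iota\colon\Omega\to B_r$ such that $|\iota(\alpha,\beta)|=e+|\alpha|$. So the weights $q^{e+|\alpha|}/Z_d^{\,r}$ have total mass at most one on $\Omega$. The second inequality in \eqref{entropy} yields $H(X)\le r\log Z_d+\theta(e+\bar a)$. Since $\log Z_d=(\kappa-\theta)m_d$, this is Claim 3.

\medskip
Note that $\kappa>\theta$. The three claims together give
\[
(\kappa+\kappa'-\theta)(rm_d-e)\le(\kappa+\kappa'-\theta)\bar a\le(\kappa-\theta)rm_d+\theta e .
\]
This simplifies to $\kappa'rm_d\le(\kappa+\kappa')e$. By Lemma~\ref{numbers},
\[
e\ \ge\ \frac{rm_d}{1+\kappa/\kappa'}\ \ge\ \frac25\cdot\frac{r(d-1)}3 ,
\]
as required. For the last assertion, failure of the WLP in degree $t$ means that $r=n+1$.
\end{proof}

For small $d$ or small $r$, it is better to use only the case $b=0$ of Proposition~\ref{model}(a).

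\begin{proposition}\label{count}
Let $r\ge2$ and $0\le t-1\le r(d-1)/2$. Write $t-1=p(d-1)+p'$ with $0\le p'\le d-2$. If
\[
(d-p')\,d^{\,r-p-1}>h_r(t-1),
\]
then $\dim\cL_{t'}\le r-2$ for all $t'\le t$.
\end{proposition}

\begin{proof}
Otherwise Proposition~\ref{model} applies to some $t'\le t$, and $e\le t-1$. Since $\omega(0,0)=1$, the upper set $\Sigma_0$ contains some $\alpha$ with $|\alpha|=e$. Therefore
\[
\prod_{i=1}^r(d-\alpha_i)\le\#\Sigma_0=\sum_a\omega(a,0)\le\sum_b\omega(0,b)\le h_r(e)\le h_r(t-1).
\]
The product decreases when a coordinate is raised, and when a unit is moved from one coordinate to another that is at least as large. So it is at least its value at $(d-1,\dots,d-1,p',0,\dots,0)$, where $d-1$ occurs $p$ times. That value is $(d-p')d^{\,r-p-1}$, a contradiction.
\end{proof}

\begin{example}\label{quadrics}
For $d=2$, $t=3$ and $r=6$ the condition reads $16>15$. So $\dim\cL_3\le4$ for every complete intersection of quadrics. For $d=20$, $t=54$ and $r=11$ it holds because $5\cdot20^8>\binom{63}{10}\ge h_{11}(53)$. This is the example in the introduction.
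\end{example}

\begin{proof}[Proof of Theorem~\ref{small}]
The locus $\cL_t$ is empty for $t<d$, so let $d\le t\le c_rd-1$. Then $t\le2d-2$, and in Proposition~\ref{count} we have $p=1$ and $p'=t-d$. The inequality of arithmetic and geometric means gives
\[
h_r(t-1)\le\binom{t+r-2}{r-1}\le\frac1{(r-1)!}\Big(t+\frac{r-2}2\Big)^{r-1}.
\]
Dividing by $d^{r-1}$ and putting $v=1/d$, we see that it suffices to prove
\[
\frac1{(r-1)!}\Big(c_r+\frac{r-4}2\,v\Big)^{r-1}<2-c_r+v\qquad\text{for }0\le v\le\tfrac12 .
\]
The left side is convex in $v$, so we only need to check the endpoints. For $r=5,6,7,8$ it is less than $0.33$, $0.17$, $0.07$, $0.023$ at $v=0$, and less than $0.57$, $0.57$, $0.51$, $0.41$ at $v=\frac12$. In each case the inequality holds.
\end{proof}

We turn to the optimal bounds. The exterior product of two syzygies used below plays the role of a $2\times2$ determinant in the proof of Theorem~\ref{old} in \cite{BMMN3}. The descent at the end is the one familiar from the Grauert--M\"ulich theorem, which also underlies \cite{HMNW}.

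\begin{proof}[Proof of Theorem~\ref{sharp}]
Example~\ref{monomial} shows that the bounds are attained. Let $Y\subseteq\cL_t$ be an irreducible closed subvariety of dimension $\rho$. Suppose for a contradiction that either $2t+1<3d$ and $\rho\ge2$, or $2t+1=3d$ and $\rho\ge3$.

Let $K=\CC(Y)$, and let $\ell\in K[x]$ be the generic point of $Y$, scaled so that one coefficient is $1$. Choose a transcendence basis $y_1,\dots,y_\rho$ of $K$ among the other coefficients. Put $\partial_i=\partial/\partial y_i$ and $z_i=\partial_i\ell$. The $z_i$ are linearly independent in $\overline R=K[x]/(\ell)$.

Let $C_\bullet$ be the Koszul complex of $f_0,\dots,f_n$ over $\overline R$, graded so that $C_i$ is generated in degree $id$. Its homology is $\operatorname{Tor}^{K[x]}(K\otimes A,\overline R)$. Thus $H_i(C_\bullet)=0$ for $i\ge2$, while $[H_1(C_\bullet)]_t$ is the kernel of $\ell$ on $K\otimes[A]_{t-1}$. So there is a nonzero cycle $\sigma\in C_1$ of degree $t$.

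The derivations $\xi_{ij}=z_i\partial_j-z_j\partial_i$ kill $\ell$ and $R$. They therefore act on $C_\bullet$ and commute with its differential. We claim that the cycles $\sigma\wedge\xi_{ij}\sigma$, which have degree $2t+1$, are zero. They are boundaries, so this is clear if $2t+1<3d$. If $2t+1=3d$, write $\sigma\wedge\xi_{ij}\sigma$ as the boundary of $\eta_{ij}\in[C_3]_{3d}$. The coordinates of $\eta_{ij}$ lie in $K$. For distinct $i,j,l$, the identity $z_i\xi_{jl}+z_j\xi_{li}+z_l\xi_{ij}=0$ shows that
\[
z_i\eta_{jl}+z_j\eta_{li}+z_l\eta_{ij}
\]
is a cycle in $C_3$. It has degree $3d+1<4d$, so it is zero. Since $z_i,z_j,z_l$ are independent, $\eta_{ij}=0$. This proves the claim.

It follows that the ratios of the coordinates of $\sigma$ are killed by all $\xi_{ij}$. These ratios are rational functions on the incidence variety $\{(x,\ell)\in\PP^n\times Y:\ell(x)=0\}$. At a general point, the $\xi_{ij}$ span the tangent space to the fiber of the projection to $\PP^n$. A general fiber is a general hyperplane section of $Y$, which is irreducible by Bertini's theorem. Hence the ratios are rational functions on $\PP^n$.

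So $\sigma$ is proportional to the image of a vector $\tau\in R^{n+1}$ of forms of equal degree with no common factor. As $R\to\overline R$ is injective, $\tau$ is a syzygy of the regular sequence $f_0,\dots,f_n$. Its coordinates therefore have degree at least $d$.

These coordinates have no common factor in $\overline R$ either. Otherwise $\ell$ would vanish on a codimension two component of $V(\tau)$, and $Y$ would be contained in a line. Hence $\sigma$ is a polynomial multiple of $\tau$, and $t\ge2d$. This contradicts $2t+1\le3d$.
\end{proof}

\section{Applications}\label{appl}

\subsection{Jacobian ideals}
Let $X=V(F)\subset\PP^n$ be a smooth hypersurface of degree $d\ge3$. Its Jacobian ideal $J(X)$ is a complete intersection of $n+1$ forms of degree $d-1$. Theorems~\ref{main} and~\ref{small} give the following extension of the range $t\le\frac{3d}2-2$ obtained in \cite{BMMN3}.

\begin{corollary}
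For all $t\ge1$ we have $\dim\cL_t(R/J(X))\le\frac{15(t-1)}{2(d-2)}-1$. The ring $R/J(X)$ has the WLP in all degrees $t<1+\frac2{15}(n+1)(d-2)$. If $5\le r\le\min\{8,n+1\}$, it also has the WLP in all degrees $t\le c_r(d-1)-1$.
\end{corollary}

\subsection{Variation of hyperplane sections}
Assume $n\ge3$, and let $H=V(\ell)$ be a hyperplane such that $X\cap H$ is smooth. Choose coordinates with $\ell=x_0$, and put $\overline R=R/(\ell)$. Moving $H$ deforms $X\cap H$. To first order and modulo projective equivalence, this deformation is described by the map
\[
\mu_H\colon[\overline R]_1\longrightarrow[\overline R/J(X\cap H)]_d,\qquad v\longmapsto v\cdot\frac{\partial F}{\partial x_0}\Big|_H .
\]
The hyperplane sections have \emph{maximal variation} when $\mu_H$ is injective for general $H$; see \cite{Be1,Be2}. The hyperplanes where it is not injective make up the ramification of the moduli map, which is studied in \cite{FG}.

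\begin{corollary}
For every smooth hypersurface $X\subset\PP^n$ of degree $d$, the set of $H$ such that $X\cap H$ is smooth and $\mu_H$ is not injective has dimension at most $1$ if $d\ge5$, at most $2$ if $d=4$, and at most $4$ if $d=3$.
\end{corollary}

\begin{proof}
A nonzero $v\in\ker\mu_H$ gives a relation
\[
v\frac{\partial F}{\partial x_0}+\sum_{i\ge1}a_i\frac{\partial F}{\partial x_i}=\ell Q
\]
with linear forms $a_i$. The partial derivatives are a regular sequence of forms of degree at least two, so they have no linear syzygy. Hence $Q\notin J(X)$, and $[\ell]\in\cL_d(R/J(X))$. For $d\ge4$ apply Theorem~\ref{sharp} with generator degree $d-1$ and $t=d$. For $d=3$ apply Example~\ref{quadrics}.
\end{proof}

For $d\ge4$ this strengthens the maximal variation theorem of \cite{BMMN3}. For $d=3$ it gives maximal variation whenever $n\ge5$. The case of cubic threefolds is covered by \cite{AR,Be1}.

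\end{document}
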